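\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{A short proof of the existence of Scorza quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi and Zucconi proved that a general even spin curve of genus $g\geq 3$
satisfies the three conditions of Dolgachev and Kanev, and therefore has a
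Scorza quartic. We give an elementary proof. The quartic is written down as
a sum of three products of Szeg\H{o} kernels, and the conditions, including
the smoothness of the Scorza correspondence, are deduced from the single
curve $v^2=t(t^{2g}-1)$. No Fano threefolds, theta functions or
degenerations to singular curves are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This introduction recalls the objects involved, describes the proofs already
available, and states the theorem with the plan of our proof. The ground
field is $\mC$, and $\Gamma$ always denotes a smooth connected projective
curve of genus $g\geq 3$.

\subsection{Even spin curves}~

A \emph{spin curve} is a pair $(\Gamma,\theta)$, where $\theta$ is a line
bundle with $\theta^{\otimes 2}\simeq\omega_\Gamma$. It is \emph{even} if
$h^0(\theta)$ is even, and \emph{ineffective} if $h^0(\theta)=0$. A property
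holds for a \emph{general} even spin curve if it holds on a dense Zariski
open subset of their moduli space $\sS_g^+$.

Let $\theta$ be ineffective. For each $x\in\Gamma$, the Riemann--Roch theorem
shows that $|\theta+x|$ has exactly one member $I_\theta(x)$, of degree $g$.
These divisors are the fibers of an effective divisor
$I_\theta\subset\Gamma\times\Gamma$, the \emph{Scorza correspondence}. Its
equation is recalled in \ref{subsection:szego}.

\subsection{Scorza quartics}~

Put $\check V:=H^0(\Gamma,\omega_\Gamma)$ and let $V$ be the dual space, so
that the canonical map sends $\Gamma$ to the space $\mP(V)$ of lines in $V$.
For $(x,y)\in I_\theta$ there is a nonzero form $h_{x,y}\in\check V$, unique
up to a scalar, which vanishes on $I_\theta(x)-y$ (Lemma \ref{lem:face}). The
hyperplane it defines is called a \emph{face} of $I_\theta(x)$. The
\emph{discriminant locus} $\Gamma(\theta)$ is the reduced image of
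\[
\pi_\theta\colon I_\theta\to\mP(\check V),\qquad (x,y)\mapsto[h_{x,y}].
\]

We view a quartic $F\in S^4\check V$ as a symmetric four-linear form on $V$.
Its second polars $P_{a,b}(F):=F(a,b,\cdot,\cdot)$ define the
\emph{apolarity map}
\[
\ap_F\colon S^2V\to S^2\check V,\qquad ab\mapsto P_{a,b}(F),
\]
and $F$ is \emph{non-degenerate} if $\ap_F$ is bijective. We write $x$ also
for a vector of $V$ representing the canonical image of $x\in\Gamma$.

\begin{defn}\label{defn:scorza}
Suppose that the quartics $F$ satisfying
\begin{equation}\label{eq:scorza}
P_{x,y}(F)\in\mC\, h_{x,y}^2\quad\text{for all }(x,y)\in I_\theta
\end{equation}
are exactly the multiples of one non-degenerate quartic. Then this quartic is
called the \emph{Scorza quartic} of $(\Gamma,\theta)$.
\end{defn}

The quartic goes back to Scorza \cite{Sco}. Dolgachev and Kanev
\cite[\S 9]{DK} constructed it under three hypotheses, which we take in the
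form of \cite[1.2]{TZ}:
\begin{enumerate}[({A}1)]
\item $\pi_\theta(x,y)=\pi_\theta(x',y')$ only if $\{x,y\}=\{x',y'\}$;
\item no quadric of $\mP(\check V)$ contains $\Gamma(\theta)$;
\item the divisor $I_\theta$ is smooth.
\end{enumerate}
The third hypothesis of \cite{DK} is the weaker one that $I_\theta$ be reduced.

\subsection{Earlier proofs}~

Takagi and Zucconi \cite{TZ} established (A1)--(A3) for a general even spin
curve, as conjectured in \cite{DK}. They test the conditions on a trigonal
curve, realized as the Hilbert scheme of lines on a blow-up of the quintic
del Pezzo threefold. Their argument depends on the study of lines and conics
on this blow-up in \cite{TZ2}.

A second proof, the shortest we know of, can be assembled from later papers.
Farkas and Izadi \cite{FI} expressed the general Scorza quartic through the
Taylor expansion of a theta function. Cottone and Russo show, by Fay's
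identity and the Riemann--Kempf theorem, that this expression satisfies
\eqref{eq:scorza} for every ineffective $\theta$, and they construct it
algebraically in families by means of the relative Jacobian
\cite[Propositions 1.2 and 1.5, Remark 1.3]{CR}. They prove that it is
non-degenerate for hyperelliptic curves \cite[Proposition 3.3]{CR}. Deforming
off the hyperelliptic locus, they recover (A1), (A2) and the reducedness of
$I_\theta$. Smoothness has to be supplied separately. Farkas and Verra
\cite[Theorem 4.1]{FV} prove it by induction on the genus with limit linear
series, and Ruggiero \cite{Ru} derives it from a theorem of Fassina and
Pirola about divisors on a general curve.

\subsection{Existence of the Scorza quartics}~

We give a new proof of \cite[Theorems 1.4.1 and 3.4.3]{TZ}:

\begin{thm}[=Theorem \ref{thm:main}]
For every $g\geq3$, a general even spin curve of genus $g$ is ineffective,
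satisfies \textup{(A1)--(A3)}, and has a Scorza quartic.
\end{thm}

There are three steps. In \ref{subsection:quartic} we write down a solution
of \eqref{eq:scorza} in terms of the equation of $I_\theta$. It follows that,
for a non-hyperelliptic curve, (A2) implies both (A1) and the existence of
the Scorza quartic. In \ref{subsection:example} we check (A2) and (A3) by
hand on one hyperelliptic curve. In \ref{subsection:general} we observe that
these two conditions persist under deformation.

The plan of attaching a quartic to every ineffective $\theta$ and testing it
on a hyperelliptic curve is already in \cite{CR}, and we claim no novelty for
Corollary \ref{cor:A2} or Proposition \ref{prop:A2}. The simplification lies
in two places.
\begin{enumerate}[(1)]
\item Formula \eqref{eq:F} satisfies \eqref{eq:scorza} by inspection. It
replaces the theta function, Fay's identity and the Riemann--Kempf theorem.
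The Jacobian does not appear, and the quartic is never put in a family. That
symmetrized cyclic products of Szeg\H{o} kernels are holomorphic is known in
string theory, see \cite[Lemma H.1]{DHS}; we have not seen this applied to
Scorza's problem.
\item The test curve already has a smooth Scorza correspondence, because a
certain rational function has distinct critical values. So no separate
smoothness theorem is needed.
\end{enumerate}
Apart from textbook facts, we use only the classical Theorem \ref{thm:moduli}
on $\sS_g^+$, which is also used in \cite{TZ} and \cite{CR}. The further
results of \cite{TZ}, on the quartics and the moduli of trigonal spin curves,
are not treated here.

\section{Preliminaries}

Everything in this section is standard.

\subsection{The Szeg\H{o} kernel}\label{subsection:szego}~

Let $(\Gamma,\theta)$ be ineffective, and fix an isomorphism
$\theta^{\otimes2}\simeq\omega_\Gamma$. Hyperelliptic curves are allowed.

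\begin{conv}
To evaluate sections at a point $x$, we choose a local coordinate there and a
local generator of $\theta$ whose square is the differential of the
coordinate. The vector $x\in V$ is evaluation of $1$-forms in this
coordinate. Near a diagonal we make the same choice for both variables.
\end{conv}

We recall the algebraic definition of the Szeg\H{o} kernel (see \cite{BB},
\cite[\S 1]{FI}). The diagonal $\Delta\subset\Gamma\times\Gamma$ has normal
bundle $\omega_\Gamma^{-1}$, so there is an exact sequence
\begin{equation}\label{eq:residue}
0\to\theta\boxtimes\theta\to(\theta\boxtimes\theta)(\Delta)\to\sO_\Delta\to0.
\end{equation}
Since $h^0(\theta)=h^1(\theta)=0$, all the cohomology of
$\theta\boxtimes\theta$ vanishes by the K\"unneth formula. Hence the middle
term has a unique section $\sigma$ mapping to $1$, that is, such that
\[
\sigma(x,y)=\frac{1}{x-y}+\text{holomorphic}
\]
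near $\Delta$. Uniqueness gives $\sigma(y,x)=-\sigma(x,y)$.

For fixed $x$, the section $\sigma(x,\cdot)$ of $\theta(x)$ is nonzero, so
its zero divisor is $I_\theta(x)$. Thus $I_\theta$ is the zero divisor of
$\sigma$. It is symmetric, it does not meet $\Delta$, and both of its
projections to $\Gamma$ have finite fibers.

\begin{lem}\label{lem:face}
For $(x,y)\in I_\theta$, the $1$-form
\begin{equation}\label{eq:h}
h_{x,y}(z):=\sigma(x,z)\,\sigma(y,z)
\end{equation}
is holomorphic and nonzero, and it spans the space of holomorphic $1$-forms
vanishing on $I_\theta(x)-y$.
\end{lem}

\begin{proof}
As a meromorphic section of $\theta$, the factor $\sigma(x,\cdot)$ has
divisor $I_\theta(x)-x$. Therefore
\[
\dv h_{x,y}=(I_\theta(x)-y)+(I_\theta(y)-x),
\]
and both summands are effective. The space in question has dimension
$h^0(\theta+y-x)\leq h^0(\theta+y)=1$.
\end{proof}

From now on $h_{x,y}$ is normalized by \eqref{eq:h}.

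\subsection{Moduli of even spin curves}

\begin{thm}[see \cite{Cor}]\label{thm:moduli}
The space $\sS_g^+$ is irreducible, and it is finite and surjective over the
moduli space of curves of genus $g$. Every even spin curve is a fiber of an
algebraic family $(\sC\to U,\vartheta)$ of smooth spin curves, with
$\vartheta^{\otimes 2}\simeq\omega_{\sC/U}$, such that $U$ is a smooth
variety and the classifying map $U\to\sS_g^+$ is open.
\end{thm}

Such a family is an \'etale chart of the moduli stack.

\section{Existence of the Scorza quartic}

\subsection{A formula for the quartic}\label{subsection:quartic}~

Let $(\Gamma,\theta)$ be any ineffective spin curve. Set
\[
[x,y,z,w]:=\sigma(x,y)\,\sigma(y,z)\,\sigma(z,w)\,\sigma(w,x).
\]
Each variable occurs twice, so this is a meromorphic section of
$\omega_\Gamma^{\boxtimes4}$ on $\Gamma^4$. We sum over the three
quadrilaterals with vertices $x,y,z,w$:
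\begin{equation}\label{eq:F}
F(x,y,z,w):=[x,y,z,w]+[x,y,w,z]+[x,z,y,w].
\end{equation}

\begin{prop}\label{prop:F}
The section $F$ is symmetric and holomorphic, so it is an element of
$S^4\check V\subset\check V^{\otimes 4}
=H^0(\Gamma^4,\omega_\Gamma^{\boxtimes4})$. For all $(x,y)\in I_\theta$,
\begin{equation}\label{eq:polar}
\ap_F(xy)=h_{x,y}^2.
\end{equation}
\end{prop}

\begin{proof}
The product $[x,y,z,w]$ is unchanged by a cyclic shift of the variables. It
is also unchanged by reversing their order, which introduces four signs. So
it depends only on the unoriented quadrilateral, and $F$ is symmetric.

The only possible poles of $F$ are simple poles along the six diagonals. Near
a general point of $\{x=y\}$, the function $(x-y)F$ is holomorphic and changes
sign when $x$ and $y$ are exchanged, so it vanishes on $\{x=y\}$. Hence $F$
has no pole along this diagonal, nor, by symmetry, along the others.

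Let $(x,y)\in I_\theta$ and let $z,w$ be general. The first two terms of
\eqref{eq:F} contain the factor $\sigma(x,y)=0$. Therefore
\[
F(x,y,z,w)=\sigma(x,z)\,\sigma(z,y)\,\sigma(y,w)\,\sigma(w,x)
=h_{x,y}(z)\,h_{x,y}(w),
\]
which is \eqref{eq:polar}.
\end{proof}

A quadratic form on $\check V$ is a linear form on $S^2\check V$ evaluated on
squares. So (A2) says precisely that the squares $h_{x,y}^2$ span
$S^2\check V$.

\begin{cor}\label{cor:A2}
Assume \textup{(A2)}. Then:
\begin{enumerate}[$(1)$]
\item $F$ is non-degenerate;
\item if $\Gamma$ is not hyperelliptic, \textup{(A1)} holds;
\item every solution of \eqref{eq:scorza} is a multiple of $F$.
\end{enumerate}
In particular $F$ is the Scorza quartic of $(\Gamma,\theta)$.
\end{cor}

\begin{proof}
(1) By \eqref{eq:polar} and (A2), $\ap_F$ is surjective, hence bijective.

(2) If $[h_{x,y}]=[h_{x',y'}]$, then $xy$ and $x'y'$ are proportional in
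$S^2V$, by (1) and \eqref{eq:polar}. By unique factorization, $\{x,y\}$ and
$\{x',y'\}$ have the same image in $\mP(V)$. The canonical map is injective,
so they are equal.

(3) We argue as in \cite[Corollary 1.4]{CR}, which follows \cite{FI}. Let $G$
be a solution, and write $\ap_G(xy)=c(x,y)\,\ap_F(xy)$ for $(x,y)\in I_\theta$.
If also $(z,w)\in I_\theta$, the symmetry of $F$ and $G$ gives
\[
c(x,y)\,F(x,y,z,w)=G(x,y,z,w)=c(z,w)\,F(x,y,z,w).
\]
For fixed $(x,y)$, the number $F(x,y,z,w)=h_{x,y}(z)h_{x,y}(w)$ vanishes for
only finitely many $(z,w)\in I_\theta$. So each value of $c$ is taken on the
complement of a finite subset of $I_\theta$, and $c$ is constant. The products
$xy=\ap_F^{-1}(h_{x,y}^2)$ span $S^2V$, whence $G=cF$.
\end{proof}

\subsection{A hyperelliptic spin curve}\label{subsection:example}~

Consider the map $R\colon\mP^1\to\mP^1$ of degree $g+1$ given by
\[
R(t):=t\,\frac{t^g+1}{t^g-1}.
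\]

\begin{lem}\label{lem:R}
Every fiber of $R$ has at least $g$ distinct points.
\end{lem}

\begin{proof}
The zeros and poles of $R$, which include $0$ and $\infty$, are simple. With
$s=t^g$ we have
\[
\frac{tR'(t)}{R(t)}=\frac{s^2-2gs-1}{s^2-1}.
\]
So the critical points are the solutions of $t^g=s_\pm:=g\pm\sqrt{g^2+1}$,
and each has ramification index two. The critical values are
$t\,(s_\pm+1)/(s_\pm-1)$. For a fixed sign they are distinct. As $s_+>1$ and
$-1<s_-<0$, they have modulus $>1$ for the sign $+$ and modulus $<1$ for the
sign $-$. Hence no fiber contains two critical points.
\end{proof}

In the rest of this subsection $\Gamma$ is the hyperelliptic curve of genus
$g$ with affine equation
\[
v^2=t(t^{2g}-1).
\]
Let $\iota$ be its hyperelliptic involution and $\delta$ the class of a fiber
of $t\colon\Gamma\to\mP^1$. The canonical class is $(g-1)\delta$. The
holomorphic $1$-forms are $q(t)\,dt/v$ with $\deg q\leq g-1$, and $dt/v$
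vanishes only at infinity. The function $f:=v/(t^g-1)$ satisfies
\[
f^2=R(t),\qquad f\circ\iota=-f.
\]
Its zero divisor is $Z:=p_0+\dots+p_g$, where $p_0,\dots,p_g$ are the
Weierstrass points over the zeros $a_0,\dots,a_g$ of $R$. Put
\[
\theta:=Z-\delta.
\]
Since $2Z\sim(g+1)\delta$, this is a theta characteristic. It is ineffective,
as is well known. Indeed $\theta+p_0\sim p_1+\dots+p_g$, and no nonzero
polynomial of degree $\leq g-1$ vanishes at $a_1,\dots,a_g$. By
Riemann--Roch, $p_1+\dots+p_g$ is the only member of $|\theta+p_0|$, and it
does not contain $p_0$.

For $x\in\Gamma$, let $Z_x$ be the fiber of $f$ through $\iota x$, counted with
multiplicities. The divisor $Z_x-\iota x$ is effective, and it is linearly
equivalent to $Z-\delta+x$. Hence
\begin{equation}\label{eq:fiber}
I_\theta(x)=Z_x-\iota x.
\end{equation}

\begin{prop}\label{prop:A2}
The pairs $(p_i,p_j)$ with $0\leq j<i\leq g$ lie on $I_\theta$, and the squares
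$h_{p_i,p_j}^2$ form a basis of $S^2\check V$. In particular \textup{(A2)}
holds.
\end{prop}

\begin{proof}
By \eqref{eq:fiber} we have $I_\theta(p_i)=Z-p_i$. So $(p_i,p_j)\in I_\theta$,
and $h_{p_i,p_j}$ vanishes at the $g-1$ points $p_k$ with $k\neq i,j$. It is
therefore a nonzero multiple of
\[
e_{ij}:=\Bigl(\frac1{t-a_i}-\frac1{t-a_j}\Bigr)\prod_{k=0}^g(t-a_k)\,\frac{dt}{v}.
\]
Put $e_i:=e_{i0}$ for $1\leq i\leq g$. Among $p_1,\dots,p_g$, the form $e_i$
is nonzero exactly at $p_i$, so $e_1,\dots,e_g$ is a basis of $\check V$. For
$j\geq1$ we have $e_{ij}=e_i-e_j$. The elements $e_i^2$ and $(e_i-e_j)^2$
form a basis of $S^2\check V$.
\end{proof}

\begin{prop}\label{prop:A3}
The divisor $I_\theta$ is smooth, that is, \textup{(A3)} holds.
\end{prop}

\begin{proof}
For $a\in\mP^1$, let $E_a$ be the fiber of $R$ through $a$, a divisor of
degree $g+1$. The divisor $Z_x+\iota Z_x$ is the fiber of $f^2=R\circ t$
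through $x$, namely $t^*E_{t(x)}$. Applying $t_*$ gives $t_*Z_x=E_{t(x)}$.
So by \eqref{eq:fiber},
\[
E_{t(x)}=t(x)+t_*I_\theta(x).
\]
Suppose that $(x,y)$ is a singular point of $I_\theta$. Both partial
derivatives of $\sigma$ vanish there, so $I_\theta(x)\geq2y$ and
$I_\theta(y)\geq2x$. With $a=t(x)$ and $b=t(y)$ we obtain
\[
E_a\geq a+2b,\qquad E_b\geq b+2a,
\]
and in particular $E_a=E_b$. If $a=b$ then $E_a\geq3a$, and otherwise
$E_a\geq 2a+2b$. In both cases $E_a$ has at most $g-1$ distinct points,
contrary to Lemma \ref{lem:R}.
\end{proof}

\subsection{General spin curves}\label{subsection:general}

\begin{thm}\label{thm:main}
For every $g\geq3$, a general even spin curve of genus $g$ is ineffective and
satisfies \textup{(A1)--(A3)}. Its Scorza quartic exists and is given by
\eqref{eq:F}.
\end{thm}

\begin{proof}
Take a family $(\sC\to U,\vartheta)$ as in Theorem \ref{thm:moduli} whose
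fiber over $o\in U$ is the spin curve of \ref{subsection:example}. We may
replace $U$ by any Zariski or \'etale neighborhood of $o$, since the map to
$\sS_g^+$ remains open.

By semicontinuity we may assume that all fibers $(\Gamma_u,\theta_u)$ are
ineffective. Then all direct images of $\vartheta\boxtimes\vartheta$ under
$\sC\times_U\sC\to U$ vanish. So the relative form of \eqref{eq:residue} gives
a section of $(\vartheta\boxtimes\vartheta)(\Delta)$ which restricts to the
Szeg\H{o} kernel on every fiber. Its zero divisor $\sI$ is proper and flat
over $U$, with fibers $I_{\theta_u}$. The fiber over $o$ is smooth by
Proposition \ref{prop:A3}. After shrinking $U$, the morphism $\sI\to U$ is
therefore smooth, and (A3) holds for all $u$.

As $\sI\to U$ is smooth, on an \'etale neighborhood of $o$ it has sections
through the $\binom{g+1}{2}$ points $(p_i,p_j)$ of Proposition \ref{prop:A2}.
Along these sections, formula \eqref{eq:h} gives holomorphic $1$-forms on
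$\Gamma_u$ which depend regularly on $u$ near $o$. Their squares are a basis
of $S^2H^0(\omega_{\Gamma_u})$ for $u=o$, hence for all $u$ after shrinking
$U$. So (A2) holds for all $u$.

The image of $U$ in $\sS_g^+$ is open, and it is dense because $\sS_g^+$ is
irreducible. Since $g\geq 3$, the hyperelliptic locus is a proper closed
subset of $\sS_g^+$. At every point of the image outside this locus,
Corollary \ref{cor:A2} gives (A1) and shows that $F$ is the Scorza quartic.
\end{proof}

\subsection{Comparison with the construction by duality}~

This subsection is not needed for the theorem. In \cite[\S 9]{DK} and
\cite[1.2]{TZ} the quartic is reached indirectly. For $0\neq H\in\check V$,
one shows that the divisor
$\overline D_H:=\pi_{\theta*}\pr_1^*(\dv H)$ is cut on $\Gamma(\theta)$ by a
quadric, where $\pr_1,\pr_2\colon I_\theta\to\Gamma$ are the projections.
These quadrics come from a symmetric form of bidegree $(2,2)$ on
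$\check V\times\check V$, which is then inverted. The result satisfies
\eqref{eq:scorza}, so it is a multiple of $F$ by Corollary \ref{cor:A2}. The
intermediate form can also be read off from $F$.

\begin{prop}
Assume \textup{(A1)--(A3)}, and put
$\Omega(h,H):=\langle\ap_F^{-1}(h^2),H^2\rangle$ for $h,H\in\check V$. Then
$\Omega$ is symmetric, and for $H\neq0$ the quadric
$Q_H:=\{\Omega(\cdot,H)=0\}$ cuts $\overline D_H$ on $\Gamma(\theta)$.
\end{prop}

\begin{proof}
The map $\ap_F$ is symmetric, hence so is its inverse. By \eqref{eq:polar},
\[
\Omega(h_{x,y},H)=\langle xy,H^2\rangle=H(x)H(y),
\]
so $\pi_\theta^*Q_H=\pr_1^*(\dv H)+\pr_2^*(\dv H)$. The map $\pi_\theta$ has
degree two onto $\Gamma(\theta)$ and is invariant under exchanging the
factors. Applying $\pi_{\theta*}$ and dividing by two gives the assertion.
\end{proof}

\end{document}
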